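\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\ve}{\mathbf{e}}

\begin{document}

\title{The complete order map of the translational and bond-orientational order metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which combinations of translational and bond-orientational order can a many-particle system have? Mukherjee and Torquato recently measured both by squared $L^2$ norms of two-point functions, $\tau_T$ and $\tau_O$. In their simulations the two metrics increase together, $\tau_O<\tau_T$ outside the Poisson regime, and $\tau_O$ has a positive baseline in the ideal gas. We determine the attainable region exactly in two dimensions. Every pair $(\tau_T,\tau_O)\in[0,\infty]^2$ belongs to a homogeneous, isotropic point process, and the process can be chosen mixing whenever $\tau_T<\infty$ and $\tau_O>0$. The origin is attained by a random rectangular grid whose radial distribution function is exactly that of the ideal gas and whose sixfold weights all vanish. We also prove, in two and three dimensions, that no finite set of correlation functions bounds $\tau_O$. For every $n$, each isotropic equilibrium hard-sphere state and each unsaturated random sequential addition packing has twins with exactly the same $g_2,\dots,g_n$, in which $\tau_O$ takes any prescribed larger value, including infinity. A twin is obtained by moving an arbitrarily small fraction of the particles by an arbitrarily small distance.
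\end{abstract}

\maketitle

\section{Introduction}

An order map places each many-particle system at a point whose coordinates are a translational and a bond-orientational order metric. Such maps have been used to compare sphere packings~\cite{TTD} and liquids. For water, simulations indicate that part of the map is inaccessible~\cite{ED}. To interpret a trajectory in an order map, one needs to know which of its features are forced by geometry and which reflect the way the system was prepared.

Mukherjee and Torquato~\cite{MT} recently proposed a map whose two coordinates have the same form. The metric $\tau_T$ is the squared $L^2$ norm of the total correlation function $h$~\cite{TZS}. The metric $\tau_O$ is that of its bond-orientationally weighted analog $h_\vf$~\cite{Weighted}. They computed both for equilibrium hard particles, random sequential addition (RSA) packings and stealthy hyperuniform ground states. Along every branch, beyond the Poisson regime, $\tau_O$ increased with $\tau_T$ and stayed below it. They also found that $\tau_O$ is positive for a Poisson process, because nearby particles share neighbors. They pointed out that a hexatic phase~\cite{NH} may reverse the inequality, but did not determine which pairs of values can occur.

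It is well known that pair statistics do not determine a structure. Examples include the cell process of Baddeley and Silverman~\cite{BS,PKM}, homometric configurations~\cite{JST,BG}, and equilibrium states that reproduce nonequilibrium pair correlations~\cite{ZT}. Cluster processes with prescribed correlations up to a finite order are also known~\cite{Kerscher}. These results do not control $h_\vf$. The weights depend on the Voronoi diagram, so they involve correlations of all orders and cannot be assigned freely.

Here we prove three results. First, the Poisson process, equilibrium hard particles and RSA packings all have twins with the same $g_2,\dots,g_n$ and any larger value of $\tau_O$ (Theorem~\ref{th:twin}). Second, there is a planar process with $\tau_T=\tau_O=0$, so the Poisson baseline is not a lower bound (Theorem~\ref{th:zero}). Third, the planar order map is the entire quadrant (Theorem~\ref{th:map}). The first result uses the classical fact that $n+1$ random signs of fixed product are $n$-wise independent. The second uses a perfect bin-packing argument due to Karmarkar~\cite{Karmarkar}. No simulations are used.

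Section~\ref{sec:def} gives the definitions, and Sec.~\ref{sec:models} describes the models and constructions. The theorems are stated and proved in Sec.~\ref{sec:results} and discussed in Sec.~\ref{sec:concl}. The appendices prove two of the lemmas.

\section{Background and Definitions}
\label{sec:def}

\subsection{Pair statistics and bond-orientational weights}

We consider statistically homogeneous point processes in $\mathbb R^d$, $d=2,3$, scaled to unit density. The $k$-particle correlation functions are $g_k$, and $h=g_2-1$. A process is \emph{isotropic} if its law is rotation invariant. It is \emph{mixing} if any two events become independent as one is translated to infinity.

Two particles are neighbors if their Voronoi cells share a facet, that is, a face of dimension $d-1$. This is the Delaunay rule, with no bond drawn between cells that meet only in a lower-dimensional face. A particle $j$ with $N_j$ neighbors has the weight
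\begin{equation}
\vf_j=\frac1{N_j}\sum_{k}\mathbf Y(\hat\vr_{jk}),
\end{equation}
where the sum runs over the neighbors and $\hat\vr_{jk}$ is the bond direction. Here $\mathbf Y=e^{6i\theta}$ for $d=2$, and $\mathbf Y=(\sqrt{4\pi/13}\,Y_{6m})_{m=-6}^6$ for $d=3$. We regard $\mathbf Y$ as a unit vector in a real vector space $W$, of dimension 2 or 13, with inner product $\vf\cdot\vf'=\mathrm{Re}\,\vf^\dagger\vf'$. Rotations act orthogonally on $W$.

In an isotropic process $\langle\vf\rangle=0$. The weighted total correlation function of Refs.~\cite{Weighted,MT} is then real and is defined by
\begin{equation}
\Big\langle\sum_{i\ne j}\vf_i\cdot\vf_j\,u(\vr_i,\vr_j)\Big\rangle
=\iint h_\vf(|\vx-\vx'|)\,u\,d\vx\,d\vx'
\label{eq:hf}
\end{equation}
for compactly supported test functions $u(\vx,\vx')$.

\subsection{Order metrics}

At unit density the metrics of Ref.~\cite{MT} are
\begin{equation}
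\tau_T=\int h^2\,d\vr,\qquad
\tau_O=|\vf|_{\rm ref}^{-4}\int h_\vf^2\,d\vr ,
\end{equation}
where $|\vf|_{\rm ref}$ is a positive constant, equal to 1 for $d=2$. A metric is infinite if its correlation measure has no square-integrable density.

A \emph{mixture} of ensembles is obtained by choosing one of them at random. For isotropic ensembles of unit density, both $h$ and $h_\vf$ are linear under mixtures.

\section{Model Systems and Constructions}
\label{sec:models}

\subsection{Poisson, equilibrium and RSA systems}
\label{sec:parents}

We use three standard models. The first is the Poisson process. The second is any homogeneous, isotropic Gibbs state of hard disks or spheres, at any activity. Its defining property is that, given the particles outside a ball, those inside form a Poisson process conditioned on the absence of overlaps.

The third is RSA in infinite space~\cite{Penrose}. Insertion attempts form a Poisson process in space and time, and the deposition is stopped at a finite time. This gives every packing fraction below saturation.

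\subsection{Switchable clusters}

A \emph{cluster} is a finite set of particles, each confined to small balls that we call slots. All slots are disjoint and congruent. A \emph{fixed} particle has one slot. One fixed particle, the \emph{hub}, has its slot centered at the origin. A \emph{switch} has two slots, and a bit $\xi_k=\pm1$ records which one switch $k$ occupies. Flipping the bit translates the particle to its other slot.

\begin{lemma}
\label{lem:cluster}
Let $n\ge2$ and $\ell,\epsilon>0$. There are a radius $R$, a vector $\va_0\ne0$ and a cluster in the ball $B(0,R)$ with $n+1$ switches, as follows. Slots of different particles are more than $\ell$ from each other and from the boundary of the ball. A flip moves a particle by less than $\epsilon$. In any configuration that contains the cluster and no other particle in the ball:

(i) no weight outside the ball depends on the bits;

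(ii) for each particle other than the hub, there is a bit on which neither its position nor its weight depends;

(iii) the weight of the hub is determined by the cluster, and
\begin{equation}
\va=2^{-(n+1)}\sum_{\xi}\xi_1\cdots\xi_{n+1}\,\vf_{\rm hub}(\xi)
\label{eq:a}
\end{equation}
satisfies $|\va-\va_0|\le|\va_0|/10$.
\end{lemma}

\begin{proof}
Put $m=n+1$. Take a convex polytope $V$ that contains the origin in its interior and has at least $m+1$ vertices, all on the sphere of radius $1/2$. We require an antipodal pair of vertices $\pm\ve/2$, and two further vertices whose directions have different values of $\mathbf Y$.

Place the hub at the origin, and place fixed particles at its $N$ mirror images in the facet planes of $V$. Their norms lie in $[r_0,1)$ for some $r_0>0$, and they make $V$ the Voronoi cell of the hub. Choose $\delta>0$ with $(1+5\delta)^2<1+r_0^2$. Add finitely many fixed particles in the shell $1+\delta\le|\vx|\le3$, so that every point of the shell is within $\delta/2$ of one of them. These do not affect the cell of the hub.

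Select $m$ vertices $\vu_k/2$, including $\pm\ve/2$. Give switch $k$ the two positions $(1\pm\epsilon')\vu_k$, and call $\vu_k$ its nominal position. The outer position does not affect $V$. The inner one cuts off a small cap at the vertex $\vu_k/2$, since this is the only point of $V$ with $\vx\cdot\vu_k=1/2$. For small $\epsilon'$ the caps are disjoint and all old facets survive. If $I$ is the set of switches in the inner position, then
\begin{equation}
\vf_{\rm hub}=\frac{\mathbf b+\sum_{k\in I}\mathbf Y(\vu_k)}{N+|I|},
\end{equation}
where $\mathbf b$ is the sum of $\mathbf Y$ over the $N$ facet normals. Writing $1/(N+|I|)=\int_0^1x^{N+|I|-1}dx$, we find
\begin{multline}
\sum_I(-1)^{|I|}\vf_{\rm hub}\\
=\frac{(N-1)!\,(m-1)!}{(N+m)!}\Big[m\mathbf b-N\sum_{k=1}^m\mathbf Y(\vu_k)\Big].
\end{multline}
Exchanging one selected vertex for another with a different $\mathbf Y$ changes the bracket. We can therefore make the selection so that it is nonzero, and this defines $\va_0$. The neighbors of the hub are stable under small displacements, so (iii) holds for small slots. We take the slot radius and $\epsilon'$ below $\delta/2$, and set $R=4$.

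To prove (i) and (ii), consider an open ball that contains neither the hub nor a shell particle and has a switch position on its boundary. We claim that its diameter is less than $1+3\delta$. Otherwise, shrink it toward that boundary point until its radius $\rho$ satisfies $2\rho=1+3\delta$. Its center $\vy$ then obeys $\rho-\delta\le|\vy|\le1+\delta+\rho$. Hence the point $\vy+(\rho-\delta)\vy/|\vy|$ lies in the shell. The $\delta$-ball around this point contains a shell particle and lies in our ball, which is a contradiction.

Inserting a particle changes the cell of another only if both lie on the boundary of an empty ball. Flipping a switch thus affects only particles within $1+3\delta$ of one of its two positions. This gives (i). If a nominal position $\mathbf q$ is within $1+5\delta$ of both $\ve$ and $-\ve$, then $|\mathbf q|^2+1\le(1+5\delta)^2$, so $|\mathbf q|<r_0$ and the particle is the hub. Every other particle is unaffected by one of the two switches at $\pm\ve$. This gives (ii).

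Finally, dilate the construction until the separations exceed $\ell$. The dilation factor depends only on the nominal positions, so $\epsilon'$ and the slot radius can be chosen afterward.
\end{proof}

\subsection{Random rectangular grids}
\label{sec:grids}

Let $X$ and $X'$ be independent homogeneous point processes on the line whose densities have product 1. A \emph{grid} is the planar set $X\times X'$, rotated by a uniformly random angle. It is homogeneous and isotropic. Every Voronoi cell is a rectangle, and its four bonds contribute $1,-1,1,-1$ to the weight. Hence
\begin{equation}
\vf_j=0\ \text{for all }j,\qquad\tau_O=0 .
\label{eq:gridzero}
\end{equation}
The difficulty is to control $\tau_T$, since the rows and columns produce strong pair correlations. We shall use two choices of $X$ and $X'$. The first is provided by the following lemma, proved in Appendices~\ref{app:real} and~\ref{app:ineq}.

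\begin{lemma}
\label{lem:line}
There is a homogeneous point process on the line, with unit density and uniformly bounded gaps, whose pair correlation function is
\begin{equation}
g_*(x)=2|x|\int_0^1\sqrt{1-u^2}\,e^{-\pi x^2u^2}\,du .
\label{eq:gstar}
\end{equation}
\end{lemma}

For the second choice, fix $0<a<1$. Let $X$ have one independent uniform point in each cell of a randomly shifted lattice of spacing $a$, as in Ref.~\cite{KKT}. Define $X'$ likewise with spacing $1/a$. Their pair correlation functions are $u(x)=\min(|x|/a,1)$ and $v(x)=\min(a|x|,1)$. The resulting grid $P_a$ has
\begin{equation}
1+h_a(r)=\frac{u(r)/a+a\,v(r)}{\pi r}
+\overline{u(r\cos\theta)\,v(r\sin\theta)},
\end{equation}
where the bar is the average over $\theta$. The first term counts pairs in a common row or column.

The function $h_a$ is bounded. At large $r$ the average equals $1-(a+1/a)/(\pi r)+O(r^{-3})$, so $h_a=O(r^{-3})$. For $r\le a$ we have $1+h_a\ge1/(\pi a^2)$. Therefore
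\begin{equation}
\tau_T(P_a)<\infty,\qquad \lim_{a\to0}\tau_T(P_a)=\infty .
\label{eq:Pa}
\end{equation}

\subsection{Mosaics of grids}
\label{sec:mosaic}

A grid has a global orientation and is not mixing. To remove this feature we use the dead-leaves model~\cite{Serra}. Let $P$ be a mixture of grids with total correlation function $h_P$. Assume that $1+h_P\le\Gamma$ for some $\Gamma\ge1$, and that every open disk of radius $R_0$ contains a particle.

Disks of radius $L>1$, called leaves, arrive as a Poisson process on $\mathbb R^2\times(0,\infty)$. Each location belongs to the first leaf that covers it. Each leaf carries an independent configuration, which is Poisson with probability $L^{-2}$ and is drawn from $P$ otherwise. The \emph{mosaic} consists of the particles whose locations belong to their own leaves.

The mosaic is homogeneous and isotropic and has unit density. Its restrictions to sets more than $2L$ apart are independent, so it is mixing. Let $\kappa(r/L)$ be the probability that two locations at distance $r$ belong to the same leaf. Then $\kappa(s)\to1$ as $s\to0$. Particles of different leaves are uncorrelated given the leaves, so
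\begin{equation}
h(r)=(1-L^{-2})\,\kappa(r/L)\,h_P(r).
\label{eq:hmos}
\end{equation}
The following estimate is proved in Appendix~\ref{app:mosaic}.

\begin{lemma}
\label{lem:mosaic}
For large $L$ the mosaic has $\tau_O\le C/L$. The constant $C$ and the threshold on $L$ depend only on $\Gamma$ and $R_0$.
\end{lemma}

\section{Results}
\label{sec:results}

\subsection{Twins of equilibrium and RSA packings}

\begin{theorem}
\label{th:twin}
Let $d=2$ or $3$, $n\ge2$ and $\epsilon>0$. Take as parent a model of Sec.~\ref{sec:parents}, or a mosaic with $L$ large enough. For each $0<\eta\le d$ and $0\le\mu\le1$, there is a homogeneous, isotropic twin, obtained by moving a fraction less than $\epsilon$ of the particles by less than $\epsilon$, with the following properties.

(i) It has the same density and the same $g_2,\dots,g_n$ as the parent. It is a packing if the parent is, and it is mixing if the parent is.

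(ii) Its weighted correlation function is
\begin{equation}
h_\vf^{\rm twin}=h_\vf+\mu^2\Delta_\eta ,
\label{eq:twin}
\end{equation}
where $0\le\Delta_\eta\le A_2(1+r^2)^{-\eta/2}$ for all $r$, and $\Delta_\eta\ge A_1r^{-\eta}$ for $r\ge r_1$. The positive constants $A_1,A_2,r_1$ do not depend on $\eta$.

(iii) If the parent has $\tau_O=o_0<\infty$, then every value in $[o_0,\infty]$ is the $\tau_O$ of a twin.
\end{theorem}

\begin{proof}
\emph{Active sites.} Take the cluster of Lemma~\ref{lem:cluster}, with $\ell$ larger than the particle diameter if there is one. For a mosaic we require $L>R$. Independently of the parent, take a Poisson process of intensity less than $\epsilon$, and delete each point that has another within $2R$. Call the remaining points sites, and give each an independent uniform rotation. The pair density of the sites is bounded, and it is a positive constant beyond $4R$.

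A site $\vy$ is \emph{active} if the particles in $B(\vy,R)$ form exactly the cluster, translated to $\vy$ and rotated accordingly. For RSA we impose this condition on the insertion attempts. They are then all accepted and block no other attempt. For a mosaic we also require that the ball belong to a single Poisson leaf.

In each model, given everything else, the cluster particles at an active site are independent and uniform in their slots. For hard spheres this follows from the Gibbs property, because cluster particles cannot overlap anything. In the other cases it is a property of the Poisson process. Let $\mathcal G$ denote all the information except the bits at active sites. Given $\mathcal G$, these bits are independent and unbiased.

Two sufficiently distant sites are both active with probability at least some $p_0>0$, whatever their rotations. For hard spheres, the conditional probability of activity given the outside of the ball is at least its Poisson value. In the other models, distant sites are active independently.

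\emph{The twin.} Let $\mathbf G$ be an independent centered Gaussian field with values in $W$. Its components in an orthonormal basis are independent, each with covariance $C(r)=(1+r^2)^{-\eta/2}$. This is a valid covariance, being a positive superposition of Gaussians.

At an active site let $\pi_\vy$ be the product of the bits, and let $\va_\vy$ be the vector~\eqref{eq:a}, which is determined by $\mathcal G$. Put $s_\vy=\mathrm{sgn}[\mathbf G(\vy)\cdot\va_\vy]$. Independently at each active site, with probability $\mu$, flip the first switch if this is needed to make $\pi_\vy=s_\vy$. Given $\mathcal G$ and $\mathbf G$, the bits at different sites are now independent, with law
\begin{equation}
2^{-(n+1)}(1+\mu s_\vy\pi_\vy).
\label{eq:law}
\end{equation}
The construction commutes with translations and rotations and creates no overlap. The marked sites and $\mathbf G$ are mixing, as are the Poisson processes that generate RSA and the mosaic. Independent products and translation-covariant functions of mixing processes are mixing.

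\emph{Unweighted correlations.} The positions of any $k\le n$ particles depend on at most $n$ bits. Under~\eqref{eq:law}, any $n$ bits are still independent and unbiased. Summing over $k$-tuples of particles proves (i).

\emph{Weighted correlations.} Consider the term $(i,j)$ in Eq.~\eqref{eq:hf}. By Lemma~\ref{lem:cluster}(i), each particle depends on the bits of at most one site, so the term involves at most two factors~\eqref{eq:law}. Expand their product. Order zero gives the parent value. Terms linear in $s$ vanish, because $\mathbf G$ and $-\mathbf G$ have the same law.

The quadratic term requires $i$ and $j$ to belong to different active sites $\vy$ and $\vy'$. By Lemma~\ref{lem:cluster}(ii), it vanishes unless both are hubs. For two hubs it equals $\mu^2s_\vy s_{\vy'}\,\va_\vy\cdot\va_{\vy'}\,u(\vr_i,\vr_j)$.

Let $\gamma$ be the cosine of the angle between $\va_\vy$ and $\va_{\vy'}$. The arcsine law for Gaussian signs now gives Eq.~\eqref{eq:twin}, where $\Delta_\eta$ is the pair density of hubs weighted by
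\begin{equation}
|\va_\vy||\va_{\vy'}|\,\frac{2\gamma}{\pi}\arcsin\big[\gamma\,C(|\vy-\vy'|)\big].
\end{equation}
This weight is $|\va_\vy||\va_{\vy'}|$ times a number between $2\gamma^2C/\pi$ and $C$.

Each hub is displaced from its site by an independent bounded vector. The pair density of hubs is therefore bounded, and $C(|\vy-\vy'|)$ is comparable to $C(|\vr_i-\vr_j|)$ uniformly in $\eta\le d$. This gives the upper bound in (ii). For the lower bound, keep only the sites whose rotations lie in a small fixed neighborhood of the identity. For these, $\gamma\ge1/2$ by Lemma~\ref{lem:cluster}(iii), and at large distances their active pairs have density bounded below.

\emph{Values of $\tau_O$.} For $\eta\le d/2$ we have $\Delta_\eta\notin L^2$, so $\tau_O=\infty$ whenever $\mu>0$. For $\eta>d/2$ the norm $\|\Delta_\eta\|_2$ is finite, and it diverges as $\eta\downarrow d/2$. Since $\|h_\vf+\mu^2\Delta_\eta\|_2$ is continuous in $\mu$, every finite value above $o_0$ is attained.
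\end{proof}

The simulations of Ref.~\cite{MT} indicate that $\tau_O$ is finite along the fluid and RSA branches. The whole vertical half-line above each such state point is then occupied by packings with the same packing fraction and the same structure factor. If the parent's $h_\vf$ decays faster than any power, the twins have algebraic orientational correlations of the hexatic type, with any exponent $\eta\le d$.

The restriction to finite $n$ cannot be removed. In a packing the number of particles in a bounded region is bounded, so the full sequence of $g_k$ determines the process.

\subsection{A process with both metrics zero}

\begin{theorem}
\label{th:zero}
There is a homogeneous, isotropic planar process $P_0$ with $g_2(r)\equiv1$ in which every particle has $\vf_j=0$. In particular, $\tau_T=\tau_O=0$.
\end{theorem}

\begin{proof}
Let $P_0$ be the grid formed from two copies of the process in Lemma~\ref{lem:line}. The weights vanish by Eq.~\eqref{eq:gridzero}. On the line, the mean sum of $e^{-\pi sx^2}$ over all particles, as seen from a typical particle and including it, is
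\begin{align}
1+\int_{\mathbb R}e^{-\pi sx^2}g_*\,dx
&=1+\frac2\pi\int_0^1\frac{\sqrt{1-u^2}}{s+u^2}\,du\nonumber\\
&=\sqrt{1+1/s}.
\label{eq:theta}
\end{align}
The corresponding sum for the grid factorizes over the two axes and is unchanged by rotation. Hence
\begin{equation}
1+\int_{\mathbb R^2}e^{-\pi sr^2}g_2(r)\,d\vr=1+\frac1s
\end{equation}
for all $s>0$. Uniqueness of the Laplace transform in the variable $r^2$ gives $g_2\equiv1$.
\end{proof}

\subsection{The complete order map}

\begin{theorem}
\label{th:map}
In two dimensions, every $(t,o)\in[0,\infty]^2$ equals $(\tau_T,\tau_O)$ for some homogeneous, isotropic point process of unit density. If $t<\infty$ and $o>0$, the process can be chosen mixing.
\end{theorem}

\begin{proof}
Suppose first that $t<\infty$. By Eq.~\eqref{eq:Pa}, we can choose $a$ with $\tau_T(P_a)>t$. The mixture $P=\lambda P_a+(1-\lambda)P_0$, with $0\le\lambda\le1$, has $h_P=\lambda h_a$ and $\tau_O=0$. A suitable $\lambda$ gives the point $(t,0)$.

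Now let $o>0$, and form the mosaic of $P$. The constants $\Gamma$ and $R_0$ can be chosen independently of $\lambda$, because all the grids involved have bounded gaps. By Eq.~\eqref{eq:hmos},
\begin{equation}
\tau_T=\lambda^2(1-L^{-2})^2\int\kappa^2(r/L)\,h_a^2(r)\,d\vr .
\end{equation}
Take $L$ so large that the coefficient of $\lambda^2$ exceeds $t$, that Lemma~\ref{lem:mosaic} gives $\tau_O<o$ for every $\lambda$, and that Theorem~\ref{th:twin} applies with $n=2$. Choose $\lambda$ so that $\tau_T=t$. Theorem~\ref{th:twin} then provides a mixing twin with the same $\tau_T$ and with $\tau_O=o$.

Finally, let $t=\infty$. The randomly shifted and rotated square lattice has zero weights and singular pair correlations. Its equal mixture with a process at $(0,4o)$ lies at $(\infty,o)$.
\end{proof}

\section{CONCLUSIONS AND DISCUSSION}
\label{sec:concl}

The planar order map of $(\tau_T,\tau_O)$ has no inaccessible region. The joint growth of the two metrics and the hierarchy $\tau_O<\tau_T$ reported in Ref.~\cite{MT} are therefore properties of the preparation protocols, and neither follows from geometry. The positive Poisson value of $\tau_O$ is likewise not forced by the sharing of neighbors, even when $g_2\equiv1$. For inverse design, every target pair of values is feasible for point particles.

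Theorem~\ref{th:twin} shows that $\tau_O$ carries information absent from any finite set of correlation functions. This holds at every density for hard particles in two and three dimensions. A twin has the same scattering pattern, two-body entropy and triplet correlations as its parent when $n\ge3$, yet its $\tau_O$ can be infinite.

The results have several limitations. The twins are designed structures, and we do not claim that they are equilibrium states of a pair potential. Their amplitude $A_1$ is very small, so the divergence of $\tau_O$ would appear only in very large samples.

The grids have cocircular points, and Theorems~\ref{th:zero} and~\ref{th:map} rely on the shared-facet definition of neighbors. Adding diagonals to their Delaunay rectangles would give nonzero weights. The cluster of Lemma~\ref{lem:cluster} needs no such degeneracy, since its neighbor relations at the hub are stable under perturbation.

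We have not obtained mixing examples on the edges $\tau_O=0$ and $\tau_T=\infty$. It also remains open how small $\tau_O$ can be at a given $\tau_T$ in three dimensions, or at a prescribed packing fraction. Stealthy processes are outside the scope of Theorem~\ref{th:twin}. Their configuration in a bounded region is determined by the exterior~\cite{GL}, so they admit no local switches.

\appendix

\section{Realization of $g_*$ on the line}
\label{app:real}

We prove Lemma~\ref{lem:line}. For $x\ge0$ put $c=1-g_*$. Appendix~\ref{app:ineq} shows that $c$ is positive, decreasing and convex, and that $\int_0^\infty c=1/2$. It also proves
\begin{subequations}
\label{eq:facts}
\begin{align}
&c(1)<0.12,\qquad S\equiv\sum_{m\ge2}c(m)<0.06,\label{eq:f1}\\
&c(m-1)\le3c(m)\quad(m\ge3),\label{eq:f2}\\
&J\equiv\tfrac12c(2)+\int_2^\infty c,\qquad4J<0.211,\label{eq:f3}\\
&|c'(2)|<0.04,\label{eq:f4}\\
&-(g_*/x)'>0.41\quad(\tfrac14\le x\le\tfrac12),\label{eq:f5}\\
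&-x^2(g_*/x)'>0.212\quad(x\ge\tfrac12).\label{eq:f6}
\end{align}
\end{subequations}
By Eq.~\eqref{eq:gstar}, $g_*/x$ is decreasing for $x>0$. Below, ``frequency'' means mean number per unit length.

\subsection{Pairing of unit cells}

We divide the line into unit cells and pair the cells into \emph{dimers}. A dimer has offset $m$ if its second cell is the first translated by $m$. Dimers with $m=1$ are called near, and the others far. Their frequencies are to be
\begin{equation}
w_m=c(m)\quad(m\ge2),\qquad w_1=\tfrac12-S>0.44 .
\end{equation}

To arrange this, use blocks. A block of type 1 is a single near dimer. A block of type $m\ge2$ has two identical halves of $m$ cells. Each half repeats the pattern (far cell, near dimer) $\lfloor m/3\rfloor$ times and ends with at most two further far cells. Corresponding far cells of the two halves are paired.

Such a block uses at most two near dimers per far dimer. Since $2S<w_1$, the block frequencies can be chosen to give the required $w_m$. Concatenate independent blocks and take the translation-invariant version of the sequence.

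Each dimer will independently receive two particles, with mean density 1 throughout its two cells. Every near dimer then contains two particles, and every block of type 2 contains four, so the gaps are uniformly bounded.

Let $\Lambda_m(x)=(1-|x-m|)_+$, and let $p(x)\,dx$ be the frequency of dimers whose two particles are separated by $x>0$. Particles of different dimers are uncorrelated, so the pair correlation function is $1-\Lambda_0-\sum_{m\ge1}w_m\Lambda_m+p$. We must therefore achieve
\begin{equation}
p=\Lambda_0+\sum_{m\ge1}w_m\Lambda_m-c .
\label{eq:p}
\end{equation}
The right side has integral $1/2$ over $x>0$, which is the total frequency of dimers.

The basic placement rule is as follows. Partition a dimer into pairs of intervals, the second of each pair being a translate of the first. Choose a pair with probability equal to the length of one of its intervals. Put one particle uniformly in the first interval, and the other at the corresponding point of the second. The mean density is then 1, and we say that the intervals are \emph{matched}.

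An \emph{item} of size $x$ is an interval of length $2x$ whose two halves are matched. It contributes $x\,\delta_x$ to the distribution of the separation.

\subsection{Far dimers}

For $x\ge2$ let $E(x)$ be the linear interpolation of $c$ between consecutive integers, minus $c(x)$. Put $E=0$ for $x<2$. Then $E\ge0$, $E$ is concave between consecutive integers, and $\int E=S-J$. Equation~\eqref{eq:p} requires $p=E$ for $x\ge2$.

For $m\ge2$ and $|t|<1$, use the following rule with frequency $E(m+t)\,dt$. Match an interval of length $1-|t|$ in the first cell with its translate by $m+t$ in the second. The remainder of each cell becomes an item of size $|t|/2$.

The matched intervals contribute $\sum_m\Lambda_mE=E$ to $p$, as required. The items contribute $xU(x)$, where $U=0$ for $x>1/2$ and
\begin{equation}
U(x)=4\sum_{m\ge2}\big[E(m+2x)+E(m+1-2x)\big]
\end{equation}
for $0\le x\le1/2$. On this interval $U$ is concave, symmetric about $1/4$, and zero at both ends. Its initial slope is
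\begin{equation}
8\sum_{m\ge2}[c'(m+1)-c'(m)]=8|c'(2)|<0.32 .
\end{equation}
Hence $U'\ge0$ on $(0,\tfrac14)$ and $U'>-0.32$ on $(\tfrac14,\tfrac12)$.

This rule uses a frequency $\int_{m-1}^{m+1}E$ of the dimers of offset $m$, and we check that this is at most $c(m)$. For $m=2$ this is clear. For $m\ge3$, convexity and Eq.~\eqref{eq:f2} give
\begin{equation}
\int_{m-1}^{m+1}E\le\frac{c(m-1)+c(m+1)}2-c(m)\le c(m).
\end{equation}

The remaining far dimers have total frequency $\beta=S-2\int E=2J-S\le J$. In each of them, choose one of the two cells at random and put an independent uniform particle in each of its halves. The mean density is again 1, and the contribution to $p$ is $4\beta\min(x,1-x)$ on $(0,1)$.

\subsection{Near dimers}

For $0<t<1$, Eq.~\eqref{eq:p} requires $p(1+t)=(1-t)\sigma(t)$, where
\begin{equation}
\sigma=w_1-\varphi,\qquad
\varphi(t)=c(2)+\frac{c(1+t)-c(2)}{1-t}.
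\end{equation}
By convexity, $\varphi$ is nonincreasing and $0<\varphi\le c(1)$. In particular $\sigma>0$.

Write a near dimer as $[0,2]$. With frequency $\sigma(t)\,dt$, match $[0,1-t]$ with $[1+t,2]$. This supplies the required $p$ on $(1,2)$ and leaves an interval of length $2t$, which we call a \emph{bin} of size $t$. The other near dimers, of frequency $\int_0^1\varphi$, are bins of size 1.

It remains to fill all bins exactly with items. By Eq.~\eqref{eq:p} on $(0,1)$, the items must have frequency $\nu(x)\,dx$, where $\nu=\sigma+\omega$ and
\begin{equation}
\omega=\frac{g_*}{x}-1+\varphi-U-4\beta\min\Big(1,\frac1x-1\Big).
\end{equation}
The total size of the items equals that of the bins. Indeed, $p$ has mass $1/2$ and the far dimers account for $S$, so
\begin{equation}
\int_0^1x\nu\,dx=w_1-\int_0^1(1-t)\sigma\,dt=\int_0^1(t\sigma+\varphi)\,dt .
\end{equation}

The continuous function $\omega$ is nonincreasing on $(0,1)$. On $(0,\tfrac14)$ every term is nonincreasing. On $(\tfrac14,\tfrac12)$ the claim follows from Eq.~\eqref{eq:f5} and $U'>-0.32$. On $(\tfrac12,1)$ it follows from Eqs.~\eqref{eq:f3} and~\eqref{eq:f6}, since $4\beta\le4J<0.212$. Consequently $\omega\ge-c(1)$, and $\nu\ge w_1-2c(1)>0$.

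With frequency $\min(\nu,\sigma)$, fill a bin with a single item of its own size. The leftover items have the nonincreasing density $\omega_+$, supported in some interval $[0,x_0]$. All leftover bins have size at least $x_0$. Assign to each bin size a fraction of $\omega_+$ proportional to its share of the total leftover bin size.

It now suffices to show that a nonincreasing density on $(0,b)$ can be packed exactly into bins of size $b$. We recall the argument~\cite{Karmarkar}. By superposition, take the density to be constant on $(0,a)$, with $a\le b$. Let $k$ be the power of two with $b/(2k)<a\le b/k$. Pair each size $x\in(b/k-a,a)$ with $b/k-x$, and fill a bin with $k$ copies of the pair. What remains is a constant density on $(0,a')$, where $a'=b/k-a<b/(2k)$. Repeating this step exhausts the items.

All dimers have now been assigned rules, and Eq.~\eqref{eq:p} holds. This proves Lemma~\ref{lem:line}.

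\section{Elementary bounds on $g_*$}
\label{app:ineq}

Let $Z$ have the Gaussian density $e^{-\pi z^2}$. Equation~\eqref{eq:gstar} says that $g_*(x)=\langle\sqrt{(1-Z^2/x^2)_+}\rangle$, so $c>0$. Differentiating gives
\begin{equation}
-c'(x)=2\int_0^{\pi/2}\sin^2\!\alpha\;e^{-\pi x^2\sin^2\alpha}\,d\alpha ,
\label{eq:cprime}
\end{equation}
so $c$ is decreasing and convex. Letting $s\to0$ in Eq.~\eqref{eq:theta} gives $\int_0^\infty c=1/2$.

For $v\ge0$ we have
\begin{equation}
\frac v2-\frac{v^2}8\le1-\sqrt{(1-v)_+}\le\frac v2+\frac{v^2}2 .
\end{equation}
Since $\langle Z^2\rangle=1/(2\pi)$ and $\langle Z^4\rangle=3/(4\pi^2)$, it follows that
\begin{equation}
1-\frac{3}{8\pi x^2}\le4\pi x^2c(x)\le1+\frac{3}{2\pi x^2}.
\label{eq:cbounds}
\end{equation}
Thus $c(1)<0.12$, and $0.97\le4\pi x^2c(x)\le1.12$ for $x\ge2$. These bounds imply Eqs.~\eqref{eq:f1} and~\eqref{eq:f2}. The upper bound in Eq.~\eqref{eq:cbounds} also gives
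\begin{equation}
4J\le\frac{5}{8\pi}+\frac{7}{64\pi^2}<0.211 .
\end{equation}
For Eq.~\eqref{eq:f4}, split the integral~\eqref{eq:cprime} at $\alpha=\pi/3$ and use $d\alpha\le2\,d(\sin\alpha)$ on the first part. This gives
\begin{equation}
|c'(2)|\le\frac1{8\pi}+\frac\pi3e^{-3\pi}<0.04 .
\end{equation}

Finally,
\begin{equation}
-\Big(\frac{g_*}x\Big)'=4\pi x\int_0^1u^2\sqrt{1-u^2}\,e^{-\pi x^2u^2}du .
\label{eq:slope}
\end{equation}
The weight $u^2\sqrt{1-u^2}$ has integral $\pi/16$. Under the normalized weight, $u^2$ is distributed symmetrically about $1/2$, with variance $1/16$. Since $\cosh y\ge1+y^2/2$,
\begin{equation}
-\Big(\frac{g_*}x\Big)'\ge\frac{\pi^2x}4e^{-\pi x^2/2}\Big(1+\frac{\pi^2x^4}{32}\Big).
\label{eq:slope2}
\end{equation}
On $[\tfrac14,\tfrac12]$ this is at least $(\pi^2/16)e^{-\pi/8}>0.41$, which is Eq.~\eqref{eq:f5}.

Substituting $z=xu$ in Eq.~\eqref{eq:slope} shows that $-x^2(g_*/x)'$ increases with $x$. At $x=1/2$, Eq.~\eqref{eq:slope2} bounds it below by
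\begin{equation}
\frac{\pi^2}{32}e^{-\pi/8}\Big(1+\frac{\pi^2}{512}\Big)>0.212 .
\end{equation}
This is Eq.~\eqref{eq:f6}.

\section{Orientational correlations in a mosaic}
\label{app:mosaic}

We prove Lemma~\ref{lem:mosaic}. Constants depend only on $\Gamma$ and $R_0$. Normalize time so that leaves cover a given location at unit rate.

Call a location $\vx$ \emph{good} if $B(\vx,2R_0)$ belongs to a single non-Poisson leaf, and \emph{bad} otherwise. The Voronoi cells of a grid have radius less than $R_0$. A particle at a good location therefore keeps its rectangular cell and has weight zero. Given the leaves and their types, the pair density is at most $\Gamma$. Hence
\begin{equation}
|h_\vf(r)|\le\Gamma q_2(r),
\end{equation}
where $q_2(r)$ is the probability that $0$ and $\vr$ are both bad.

If $\vx$ is bad, consider the first leaf that meets $B(\vx,2R_0)$. Either it is a Poisson leaf, or its center lies in the annulus $A_\vx$ with radii $L\pm2R_0$ around $\vx$. Leaves centered in $A_\vx$ arrive at rate $\zeta=8R_0/L$. The probability that $\vx$ is still uncovered at time $t$ is $e^{-t}$. A location is thus bad with probability $q\le\zeta+L^{-2}=O(1/L)$.

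For two locations, the leaves centered in the two annuli are either the same or distinct. Using $\iint e^{-\max(t,t')}dt\,dt'=2$ in the second case, we obtain
\begin{equation}
q_2(r)\le2L^{-2}+\frac{|A_0\cap A_\vr|}{\pi L^2}+2\zeta^2 .
\end{equation}
Now $\int|A_0\cap A_\vr|\,d\vr=|A_0|^2=O(L^2)$. For any fixed $C_1$, it follows that $\int_{r<C_1L}q_2\,d\vr=O(1)$. Since $q_2\le q$,
\begin{equation}
\int_{r<C_1L}h_\vf^2\,d\vr=O(1/L).
\label{eq:near}
\end{equation}

For $r>C_1L$, with $C_1$ large, replace each of the two weights by the weight computed from the particles within distance $r/4$, taken to be zero if there are none. The two neighborhoods are more than $2L$ apart and hence independent. Each modified weight has mean zero by isotropy, so their weighted pair density vanishes.

The replacement changes a weight only if an empty disk of radius $r/8$ touches the particle. In that case one of a bounded number of fixed disks of radius $r/16$ is empty. Each of these contains at least $c_1(r/L)^2$ disks of radius $2R_0$ that are more than $2L$ apart, where $c_1>0$ is a constant. The centers of these small disks must all be bad. These events are independent and depend only on the leaves and their types. Therefore
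\begin{equation}
|h_\vf(r)|\le C\,q^{\,c_1(r/L)^2}.
\end{equation}
If $c_1C_1^2\ge2$, the integral of $h_\vf^2$ over $r>C_1L$ is $O(L^{-2})$. Together with Eq.~\eqref{eq:near}, this proves the lemma.

\end{document}
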